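\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BJ}{\operatorname{Op}_{\mathrm{BJ}}}
\newcommand{\OW}{\operatorname{Op}_{\mathrm{W}}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Sharp Bounds for Born-Jordan Operators]{Sharp Bounds for Born-Jordan Pseudodifferential Operators on Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, de Gosson and Nicola conjectured that Born-Jordan operators with symbols in $M^{p,q}(\R^{2d})$ are bounded on $M^{r_1,r_2}(\R^d)$ in a larger range of indices than Weyl operators, and they proposed such a range. We find the exact range, endpoints included, for all indices when $d=1$ and for $r_1=r_2$ in every dimension. The proposed range is correct up to endpoints if $d=1$ and is too large if $d\geq2$. For $d\geq 2$ and $r_1\neq r_2$ we give a sufficient condition, which is also necessary when, for instance, $r_1$ lies between $2$ and $r_2$. The main tool is a restriction estimate for the ambiguity function near the cone $x\omega=0$.
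\end{abstract}

\maketitle

\section{Introduction}

The quantization rule of Born and Jordan \cite{bj} differs from that of Weyl by a Fourier multiplier acting on the symbol. Let $\cF_\sigma$ be the symplectic Fourier transform and let
\[
\Theta(x,\omega)=\sinc(x\omega)=\frac{\sin(\pi x\omega)}{\pi x\omega},\qquad x,\omega\in\R^d,
\]
be the Cohen kernel, where $x\omega$ is the scalar product. Then $\BJ(a)=\OW(a\ast\cF_\sigma\Theta)$. We are interested in the indices $1\leq p,q,r_1,r_2\leq\infty$ for which
\begin{equation}\label{E}
\|\BJ(a)f\|_{M^{r_1,r_2}}\lesssim\|a\|_{M^{p,q}}\|f\|_{M^{r_1,r_2}},\qquad a\in M^{p,q}(\R^{2d}),\ f\in\cS(\R^d).
\end{equation}

Cordero, de Gosson and Nicola \cite[Theorem 1.1]{cgn} proved \eqref{E} under the conditions
\begin{equation}\label{weyl}
p\leq q',\qquad \max\Big\{\frac1{r_1},\frac1{r_2},\frac1{r_1'},\frac1{r_2'}\Big\}\leq\frac1q .
\end{equation}
They also showed that \eqref{E} implies
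\begin{equation}\label{conj}
p\leq q',\qquad \max\Big\{\frac1{r_1},\frac1{r_2},\frac1{r_1'},\frac1{r_2'}\Big\}\leq\frac1q+\frac1p,
\end{equation}
and conjectured that \eqref{conj} is the optimal condition. For Weyl operators \eqref{weyl} is exactly the right range, by Cordero and Nicola \cite{cn}. The sufficient conditions were later extended to weighted and quasi-Banach spaces \cite{gt} and to powers of $\Theta$ \cite{cgdn}, again by transfer from the Weyl calculus. To our knowledge, \eqref{E} had not been proved at any point outside \eqref{weyl}. For Lebesgue symbols, a dimension-dependent threshold is known: if $d\geq3$, symbols in $L^p$ with $2d/(d+2)\leq p\leq2$ give bounded operators on $L^2$. This is due to \cite{bdo} and, at the endpoint, to \cite{wang}; see also \cite{sst}.

For $q=1$ the conditions \eqref{weyl} always hold, so we assume $q>1$. Our first result reads as follows.

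\begin{theorem}\label{T1}
Let $1\leq p,r_1,r_2\leq\infty$ and $1<q\leq\infty$. Assume that $d=1$, or that $d\geq2$ and $r_1=r_2$. Then \eqref{E} holds if and only if
\begin{equation}\label{sharp}
p\leq q'\qquad\text{and}\qquad \max\Big\{\frac1{r_1},\frac1{r_2},\frac1{r_1'},\frac1{r_2'}\Big\}<\frac1q+\frac1{(2d-1)p}.
\end{equation}
\end{theorem}

Thus the Born-Jordan range is strictly larger than the Weyl range in every dimension. For $d=1$ the conjecture is true except when $p=q'$ and some $r_j$ is $1$ or $\infty$. In particular, every symbol in $M^{1,\infty}(\R^2)$ gives a bounded operator on $M^{r_1,r_2}(\R)$ for $1<r_1,r_2<\infty$. For $d\geq2$ the conjecture fails already on $L^2$, where the class $M^{p,p'}$ is allowed precisely when $p>(4d-4)/(2d-1)$.

To state the result for mixed norms in higher dimension, we measure the distance from \eqref{weyl} by
\[
\delta(r)=\Big(\max\Big\{\frac1r,\frac1{r'}\Big\}-\frac1q\Big)_+ .
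\]
We put $\delta_1=\delta(r_1)$, $\delta_2=\delta(r_2)$, and let $\delta_0$ be the minimum of $\delta(r)$ for $r$ between $r_1$ and $r_2$. Here and below, ``between'' and ``on the same side'' allow equality.

\begin{theorem}\label{T2}
Let $d\geq2$, $1\leq p,r_1,r_2\leq\infty$ and $1<q\leq\infty$. The estimate \eqref{E} holds if
\begin{equation}\label{mixed}
p\leq q'\qquad\text{and}\qquad \mu:=d(\delta_1+\delta_2)-\delta_0<\frac1p .
\end{equation}
Conversely, \eqref{E} always implies $p\leq q'$ and $d\max\{\delta_1,\delta_2\}<1/p$, and it implies \eqref{mixed} in each of the following cases:
\begin{itemize}
\item[(a)] $r_1$ lies between $2$ and $r_2$;
\item[(b)] $\delta_1=0$ or $\delta_2=0$;
\item[(c)] $p=q'$, and $r_1,r_2$ lie on the same side of $2$.
\end{itemize}
\end{theorem}

For $d\geq2$, outside the cases (a)--(c), a gap remains between our sufficient and necessary conditions, and we do not determine the exact range there.

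Under \eqref{sharp} or \eqref{mixed}, in the respective settings, $\BJ(a)$ extends to a bounded operator on the closure $\mathcal M^{r_1,r_2}$ of $\cS$, as in \cite{cgn}. Indeed, if some $r_j=\infty$, these conditions force $p,q<\infty$, and then Schwartz symbols are dense.

The gain over the Weyl calculus comes from the concentration of $\Theta$ near the cone $x\omega=0$, whose dimension is the number $2d-1$ in \eqref{sharp}. The key step for $d\geq 2$ is Proposition \ref{restr}, a restriction estimate proved by a fourth-moment computation in the spirit of Fefferman \cite{fef} and Zygmund \cite{zyg}. Schatten estimates for Weyl transforms of compactly supported measures were obtained in \cite{mv,ls,mu}. Here we need bounds which do not depend on the diameter of the support.

Section 2 fixes the notation. Section 3 contains local estimates for the kernel $\Theta$, and Section 4 the estimates for the ambiguity function. In Section 5 we prove first the sufficient and then the necessary conditions.

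\section{Preliminaries}

We write $\la z\ra=(1+|z|^2)^{1/2}$, and $B_R$ is the closed ball of radius $R$ centered at $0$. For $z=(x,\omega)$ and $w=(y,\xi)$ in $\R^{2d}$ we set
\[
\sigma(z,w)=\omega y-x\xi,\qquad h(z)=x\omega,\qquad \tilde z=(-x,\omega),\qquad \Sigma_M=\{|h|\leq M\}.
\]
Then
\begin{equation}\label{polar}
h(z+w)=h(z)+\sigma(\tilde z,w)+h(w).
\end{equation}
We use $\hat f(\omega)=\int e^{-2\pi ix\omega}f(x)\,dx$ and $\cF_\sigma F(\zeta)=\int e^{-2\pi i\sigma(\zeta,z)}F(z)\,dz$. We fix an even $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$.

\medskip\noindent\textbf{The ambiguity function.} The shifts $\rho(x,\omega)f(y)=e^{-\pi ix\omega}e^{2\pi i\omega y}f(y-x)$ satisfy $\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w)$. Put
\[
A(g,f)(z)=\la g,\rho(z)f\ra,\qquad T(F)=\int_{\R^{2d}}F(z)\rho(z)\,dz .
\]
Then $\la T(F)f,g\ra=\la F,A(g,f)\ra$, the Hilbert-Schmidt norm of $T(F)$ is $\|F\|_2$, and $\OW(a)=T(\cF_\sigma a)$; see \cite{folland}. Hence $\BJ(a)=T(\Theta\cF_\sigma a)$. For $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$ we have
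\begin{equation}\label{gauss}
A(\rho(u)\varphi,\rho(v)\varphi)(z)=e^{\pi i\sigma(u,v)}e^{\pi i\sigma(u+v,z)}e^{-\pi|z-u+v|^2/2}.
\end{equation}

\medskip\noindent\textbf{Modulation and Wiener amalgam spaces.} We refer to \cite{fei,book} for the following facts. Let $Vf=A(f,\varphi)$, so that $f=\int Vf(z)\rho(z)\varphi\,dz$. The norm of $M^{r_1,r_2}$ is $\|Vf\|_{L^{r_1,r_2}}$, with the inner norm $L^{r_1}$ taken in $x$. Fix $\phi\in C_c^\infty((-1,1)^{2d})$ whose translates $\phi_n=\phi(\cdot-n)$, $n\in\Z^{2d}$, add up to $1$. The space $W^{p,q}=W(\cF L^p,L^q)$ is normed by
\[
\|F\|_{W^{p,q}}=\big\|\,\|\phi_nF\|_{\cF L^p}\big\|_{\ell^q_n},
\]
and $\|\cF_\sigma a\|_{W^{p,q}}\asymp\|a\|_{M^{p,q}}$. These spaces increase with their indices, and the closures of $\cS$ in them form complex interpolation scales. We have $W^{2,2}=L^2$ and, by the Hausdorff-Young inequality, $W^{q',q}\subset L^q$ for $q\geq2$. We shall use the boundedness of Weyl operators with symbols in Sj\"ostrand's class $M^{\infty,1}$ \cite[Theorem 14.5.2]{book}:
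\begin{equation}\label{sj}
\|T(F)f\|_{M^{r_1,r_2}}\lesssim\|F\|_{W^{\infty,1}}\|f\|_{M^{r_1,r_2}},\qquad 1\leq r_1,r_2\leq\infty.
\end{equation}

By truncation and mollification, every $F\in W^{p,q}$ is the limit in $\cS'$ of functions $F_k\in C_c^\infty$ with $\|F_k\|_{W^{p,q}}\lesssim\|F\|_{W^{p,q}}$. Therefore \eqref{E} is equivalent to
\begin{equation}\label{E'}
|\la\Theta F,A(g,f)\ra|\lesssim\|F\|_{W^{p,q}}\|f\|_{M^{r_1,r_2}}\|g\|_{M^{r_1',r_2'}},\qquad F\in C_c^\infty,\ f,g\in\cS.
\end{equation}
Since $A(g,f)(z)=\overline{A(f,g)(-z)}$, this estimate holds for $(r_1,r_2)$ if and only if it holds for $(r_1',r_2')$.

We shall work with the majorant $f^\sharp=|Vf|\ast\la\cdot\ra^{-2d-1}$. It is \emph{slowly varying}, in the sense that $f^\sharp(z+w)\lesssim\la w\ra^{2d+1}f^\sharp(z)$. Consequently
\[
\|f^\sharp\|_{\ell^{r_1,r_2}(\Z^{2d})}\asymp\|f^\sharp\|_{L^{r_1,r_2}}\lesssim\|f\|_{M^{r_1,r_2}}.
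\]
The next lemma is a variant of \cite[Lemma 14.5.1]{book}.

\begin{lemma}\label{major}
Uniformly for $|t|\leq1$, $n,\zeta\in\R^{2d}$ and $\psi$ in a bounded subset of $C_c^\infty(\R^{2d})$,
\[
\big|\cF_\sigma[\psi(\cdot-n)e^{2\pi ith}A(g,f)](\zeta+\tfrac n2)\big|\lesssim f^\sharp(\zeta-t\tilde n)\,g^\sharp(\zeta+n-t\tilde n).
\]
\end{lemma}

\begin{proof}
First let $g=\rho(u)\varphi$ and $f=\rho(v)\varphi$. By \eqref{polar}, \eqref{gauss} and integration by parts, the left-hand side is, for every $N$,
\[
\lesssim\la n-u+v\ra^{-2N}\big\la\zeta+\tfrac n2-t\tilde n-\tfrac{u+v}2\big\ra^{-2N}
\lesssim\la\zeta-t\tilde n-v\ra^{-N}\la\zeta+n-t\tilde n-u\ra^{-N}.
\]
For general $f,g$, take $N=2d+1$ and integrate this bound against $|Vg(u)||Vf(v)|$.
\end{proof}

\section{Local analysis of the Cohen kernel $\Theta$}

Near a point $n$, the set $\Sigma_M$ has thickness at most of the order of
\[
w_M(n)=\min\{1,M/\la n\ra\}.
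\]
This gives an inequality of Bernstein type.

\begin{lemma}\label{local}
Fix $\eta\in C_c^\infty(\R)$ and $\psi\in C_c^\infty(\R^{2d})$. For $M\geq1$, $n\in\Z^{2d}$, $1\leq m\leq\infty$ and $1\leq p\leq p_1\leq\infty$,
\begin{align}
\|\psi(\cdot-n)\eta(h/M)\|_{\cF L^m}&\lesssim w_M(n)^{1/m'},\label{loc1}\\
\|\phi_n\,\eta(h/M)F\|_{\cF L^{p_1}}&\lesssim w_M(n)^{1/p-1/p_1}\|\phi_nF\|_{\cF L^p}.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{polar},
\begin{equation}\label{chirp}
\|\psi(\cdot-n)e^{2\pi ith}\|_{\cF L^1}=\|\psi e^{2\pi ith}\|_{\cF L^1}\lesssim\la t\ra^{2d+1}.
\end{equation}
Since $\eta(h/M)=\int\hat\eta(t)e^{2\pi ith/M}dt$, we get \eqref{loc1} for $m=1$. The function $h$ is affine in each coordinate, and for large $n$ one of its partial derivatives has size $\gtrsim|n|$ on $n+\operatorname{supp}\psi$. So the $L^1$ norm of $\psi(\cdot-n)\eta(h/M)$ is $\lesssim w_M(n)$, which gives the case $m=\infty$. The other cases follow by H\"older's inequality. For \eqref{loc2}, take $\psi=1$ on $\operatorname{supp}\phi$ and use Young's inequality with $1/m'=1/p-1/p_1$.
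\end{proof}

With $\eta(y)=(\chi(y)-\chi(2y))/(\pi y)$ we can decompose
\begin{equation}\label{dec}
\Theta=\sum_{M=1,2,4,\dots}M^{-1}\Theta_M,
\end{equation}
where $\Theta_1=\chi(h)\sinc(h)$ and $\Theta_M=\sin(\pi h)\,\eta(h/M)$ for $M\geq2$. Each $\Theta_M$ is supported in $\Sigma_{2M}$. By \eqref{chirp}, the estimate \eqref{loc2} also holds with $\Theta_M$ in place of $\eta(h/M)$.

\begin{lemma}\label{holder}
Let $M,R\geq1$, $1\leq q_1\leq q\leq\infty$ and $\varepsilon>0$. If $F\in C_c^\infty$ is supported in $\Sigma_M\cap B_R$, then
\[
\|F\|_{W^{q_1',q_1}}\lesssim(MR^{2d-2+\varepsilon})^{1/q_1-1/q}\|F\|_{W^{q',q}}.
\]
\end{lemma}

\begin{proof}
We have $F=\chi(h/M)F$. By \eqref{loc2} and H\"older's inequality, it is enough to show that $\sum w_M(n)\lesssim MR^{2d-2+\varepsilon}$, the sum being over those $n$ with $\phi_nF\neq0$. For $K,L\geq1$,
\[
|\Sigma_L\cap B_K|\lesssim\int_{|x|\leq K}K^{d-1}\min\{K,L/|x|\}\,dx\lesssim LK^{2d-2}\log(2K).
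\]
If $\phi_nF\neq0$ and $\la n\ra\asymp K$, the unit cube centered at $n$ lies in $\Sigma_{C(M+K)}\cap B_{CK}$. These $n$ therefore contribute
\[
\lesssim\min\{1,M/K\}(M+K)K^{2d-2}\log(2K)\lesssim MK^{2d-2}\log(2K).
\]
It remains to sum over dyadic $K\lesssim R$.
\end{proof}

\section{The ambiguity function near the cone}

We begin with a mean-square estimate.

\begin{proposition}\label{L2}
Write $1/r_j=1/2+s_j$ and $\beta=d(|s_1|+|s_2|)$. If $\kappa\geq0$ and $\kappa>\beta-1/2$, then for $M,R\geq1$ and $f,g\in\cS$
\[
\|A(g,f)\|_{L^2(\Sigma_M\cap B_R)}\lesssim M^{1/2}R^\kappa\|f\|_{M^{r_1,r_2}}\|g\|_{M^{r_1',r_2'}}.
\]
\end{proposition}

\begin{proof}
Take a real nonzero $\psi\in C_c^\infty$ supported in $B_1$. The characteristic function of $\Sigma_M\cap B_R$ is bounded by a multiple of
\[
\sinc^2\Big(\frac{h(z)}{2M}\Big)\int_{|n|\leq2R}\psi(z-n)^2\,dn,
\]
and $\sinc^2(h/2M)=2M\int(1-2M|t|)_+e^{2\pi ith}dt$. By Parseval's identity and Lemma \ref{major}, the square of the norm to be estimated is $\lesssim M\int_{-1}^1I(t)\,dt$, where
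\[
I(t)=\int_{|n|\leq2R}\int f^\sharp(\zeta)g^\sharp(\zeta+n)f^\sharp(\zeta-t\tilde n)g^\sharp(\zeta+n-t\tilde n)\,d\zeta\,dn.
\]
We claim that, for slowly varying $u_i,v_i\geq0$ on $\R^d$ and $1/r=1/2+s$,
\begin{multline}\label{four}
\int_{|y|\leq2R}\int u_1(x)v_1(x+y)u_2(x+ty)v_2(x+y+ty)\,dx\,dy\\
\lesssim\min\{R,|t|^{-1}\}^{2d|s|}\prod_{i=1,2}\|u_i\|_r\|v_i\|_{r'}.
\end{multline}
By the Cauchy-Schwarz inequality, the left-hand side is at most
\begin{equation}\label{cs}
\prod_{i=1,2}\Big(\int_{|y|\leq2R}\int u_i(x)^2v_i(x+y)^2\,dx\,dy\Big)^{1/2}.
\end{equation}
For arbitrary functions, this gives the constant $1$ when $r=2$. When $r=1$ or $r=\infty$, a change of variables in the two integrable factors gives the constant $|t|^{-d}$. Multilinear interpolation yields $|t|^{-2d|s|}$. On the other hand, if $r\leq2$, H\"older's inequality in $y$ bounds each factor in \eqref{cs} by $CR^{d|s|}\|u_i\|_2\|v_i\|_{r'}$, and $\|u_i\|_2\lesssim\|u_i\|_r$ by slow variation. The case $r\geq2$ is symmetric, and \eqref{four} follows.

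Apply \eqref{four} in the space variables with $r=r_1$. The resulting norms are slowly varying functions of the frequency, so we can apply it again, with $r=r_2$ and $-t$ in place of $t$. We get
\[
I(t)\lesssim\min\{R,|t|^{-1}\}^{2\beta}\|f\|^2_{M^{r_1,r_2}}\|g\|^2_{M^{r_1',r_2'}}.
\]
Finally, $\int_0^1\min\{R,t^{-1}\}^{2\beta}dt\lesssim R^{2\kappa}$.
\end{proof}

To reach exponents $q>2$ we study the form
\[
\cB(G_1,G_2)=\iint G_1(z)\overline{G_2(z')}e^{-2\pi i\sigma(z,z')}\,dz\,dz'.
\]
Plancherel's theorem gives $|\cB(G_1,G_2)|\leq\|G_1\|_2\|G_2\|_2$. This improves for functions supported close to the cone.

\begin{lemma}\label{UP}
Let $0<b<1$ and $\varepsilon>0$. If $G_1,G_2\in L^1\cap L^2$ are supported in $\Sigma_\varepsilon$, then
\[
|\cB(G_1,G_2)|\leq C_b\,\varepsilon^b\|G_1\|_2\|G_2\|_2.
\]
\end{lemma}

\begin{proof}
Let $U_j(x,y)=\int G_j(x,\omega)e^{-2\pi i\omega y}d\omega$. Then $\cB(G_1,G_2)=\iint U_1(x,y)\overline{U_2(y,x)}\,dx\,dy$. Denoting by $x_1,y_1$ the first coordinates of $x,y$, we obtain
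\[
|\cB(G_1,G_2)|^2\leq\prod_{j=1,2}\iint|U_j(x,y)|^2\,|x_1/y_1|^b\,dx\,dy.
\]
For $x_1\neq0$ write $y=y^0+tx$ with $y^0_1=0$, so that the weight equals $|t|^{-b}$. The function $u(t)=U_j(x,y^0+tx)$ has spectrum in $[-\varepsilon,\varepsilon]$, hence $\|u\|_\infty^2\leq2\varepsilon\|u\|_2^2$. Splitting the integral at $|t|=1/\varepsilon$ gives $\int|u|^2|t|^{-b}dt\leq C_b\varepsilon^b\|u\|_2^2$. We conclude by integrating with respect to $|x_1|\,dy^0dx$, since $\|U_j\|_2=\|G_j\|_2$.
\end{proof}

\begin{lemma}\label{trace}
If $F\in C_c^\infty$ is supported in $\Sigma_M$, then
\[
\|T(F)\|_{L^2\to L^2}^4\lesssim\iint|F(z)|^2|F(z')|^2\min\Big\{1,\frac{M^2}{|\sigma(z,z')|}\Big\}\,dz\,dz'.
\]
\end{lemma}

\begin{proof}
We have $T(F)T(F)^*=T(G)$, with $G(u)=\int F(z)\overline{F(z-u)}e^{-\pi i\sigma(z,z-u)}dz$. So the left-hand side is at most
\[
\|G\|_2^2=\iiint F(z_1)\overline{F(z_2)}F(z_3)\overline{F(z_4)}\,e^{-\pi i[\sigma(z_1,z_2)+\sigma(z_3,z_4)]}\,dz_1dz_2dz_3,
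\]
where $z_4=z_1-z_2+z_3$. Substituting $z_1=w+m$, $z_3=w-m$, $z_2=w+m'$, $z_4=w-m'$, we find
\begin{equation}\label{tr}
\|G\|_2^2=4^d\int\cB(H_w,H_w)\,dw,\qquad H_w(m)=F(w+m)F(w-m).
\end{equation}
Fix $w\neq0$. By \eqref{polar}, on the support of $H_w$ we have
\begin{equation}\label{two}
|\sigma(\tilde w,m)|\leq M,\qquad|h(m)+h(w)|\leq M.
\end{equation}

The first condition allows us to average $H_w$ in the direction $\tilde w$. Set
\[
PH(m)=\int M\hat\chi(Mt)H(m+t\tilde w)\,dt,\qquad\chi_w(m)=\chi(\sigma(\tilde w,m)/M).
\]
A change of variables shows that $\cB(PH,H')=\cB(H,\chi_wH')$ and $\cB(H,PH')=\cB(\chi_wH,H')$. Now $\chi_w=1$ on the support of $H_w$, and also on that of $PH_w$, because $\sigma(\tilde w,\tilde w)=0$. Thus
\begin{equation}\label{avg}
|\cB(H_w,H_w)|=|\cB(PH_w,H_w)|=|\cB(PH_w,PH_w)|\leq\|PH_w\|_2^2.
\end{equation}

The second condition in \eqref{two} makes this average small. On a line $m=m^0+t\tilde w$, put $u(t)=H_w(m)$ and $\ell(t)=h(m)+h(w)$. Then $\ell$ is a polynomial of degree at most $2$, $\ell'(t)=\sigma(w,m)$, and $u$ is supported in $S=\{|\ell|\leq M\}$. Since $\ell$ has at most two intervals of monotonicity, $\int_S|\ell'|\leq4M$. Write $u=u_1+u_2$, where $u_1$ is the restriction of $u$ to $\{|\ell'|\leq M^2\}$. On the line, $P$ is the convolution with $M\hat\chi(M\cdot)$. Hence $\|Pu_1\|_2\lesssim\|u_1\|_2$, and
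\[
\|Pu_2\|_2^2\lesssim M\|u_2\|_1^2\leq M\int_S|\ell'|\,dt\int\frac{|u_2|^2}{|\ell'|}\,dt\leq4\int|u_2|^2\frac{M^2}{|\ell'|}\,dt.
\]
Integrating over all lines parallel to $\tilde w$, we obtain
\[
\|PH_w\|_2^2\lesssim\int|H_w(m)|^2\min\{1,M^2/|\sigma(w,m)|\}\,dm.
\]
The lemma follows from \eqref{tr}, \eqref{avg} and the identity $\sigma(w+m,w-m)=-2\sigma(w,m)$.
\end{proof}

\begin{proposition}\label{restr}
Let $d\geq2$ and $\frac12\leq\frac1{q'}<\frac12+\frac1{4d-4}$. If $M\geq1$ and $F\in C_c^\infty$ is supported in $\Sigma_M$, then
\[
\|T(F)\|_{L^2\to L^2}\lesssim M^{1/q'}\|F\|_q.
\]
\end{proposition}

\begin{proof}
Put $\theta=4/q'-2$, so that $0\leq\theta<1/(d-1)\leq1$ and $2/q=1-\theta/2$. Choose $b<1$ so close to $1$ that
\begin{equation}\label{b}
(d-b)\theta<b,\qquad(2d-b)\theta\leq2+\theta.
\end{equation}
For $\lambda>0$ let $\cB_\lambda$ be the form $\cB$ with $\lambda\sigma$ in place of $\sigma$, acting on functions supported in $\Sigma_M$. Its norm on $L^1\times L^1$ is at most $1$. The dilation $z\mapsto\sqrt\lambda\,z$ and Lemma \ref{UP}, with $\varepsilon=\lambda M$, show that its norm on $L^2\times L^2$ is $\lesssim\lambda^{-d}(\lambda M)^b$. By interpolation,
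\[
|\cB_\lambda(|F|^2,|F|^2)|\lesssim(\lambda^{b-d}M^b)^\theta\|F\|_q^4.
\]
For $y\in\R$ the argument of $(1+2\pi iy)^{-b}$ lies in $(-b\pi/2,b\pi/2)$. Therefore
\[
\min\{1,|y|^{-1}\}\lesssim\operatorname{Re}\,(1+2\pi iy)^{-b}=\frac1{\Gamma(b)}\operatorname{Re}\int_0^\infty\tau^{b-1}e^{-\tau}e^{-2\pi i\tau y}\,d\tau.
\]
We insert this in Lemma \ref{trace}, with $y=\sigma(z,z')/M^2$, and take $\lambda=\tau/M^2$. The result is
\[
\|T(F)\|_{L^2\to L^2}^4\lesssim M^{(2d-b)\theta}\|F\|_q^4\int_0^\infty\tau^{b-1-(d-b)\theta}e^{-\tau}\,d\tau.
\]
By \eqref{b}, the integral converges and the exponent of $M$ is at most $4/q'$.
\end{proof}

In dimension one the cone is the union of the two axes, and we can go up to $q=\infty$. We need a discrete inequality, whose proof follows the endpoint summation argument of Keel and Tao \cite{kt}.

\begin{lemma}\label{disc}
For $1<r<\infty$ and nonnegative sequences $u,v$ on $\Z$,
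\[
S(u,v):=\sum_{k\in\Z}\frac1{1+|k|}\sup_{i\in\Z}\sum_{|j-i|\leq|k|}u(j)v(j+k)\lesssim\|u\|_r\|v\|_{r'}.
\]
\end{lemma}

\begin{proof}
First let $u,v$ be characteristic functions of sets with at most $2^a$ and $2^b$ elements. Put $m=2^{\min\{a,b\}}$ and $m^*=2^{\max\{a,b\}}$. The $k$-th term is at most $2$, and also at most $m/(1+|k|)$. The terms with $|k|>m^*$ add up to at most $\|u\|_1\|v\|_1/m^*\leq m$. So $S(u,v)\lesssim m(1+|a-b|)$.

In general, let $u^*(1)\geq u^*(2)\geq\dots$ be the decreasing rearrangement of $u$, and put $U_a=2^{a/r}u^*(2^a)$ for $a\geq0$. Then $\|U\|_r\lesssim\|u\|_r$ and $u\leq\sum_a2^{-a/r}U_a\mathbf 1_{E_a}$ for suitable sets with $|E_a|\leq2^a$. Define $V_b$ in the same way from $v$ and $r'$. As $S$ is monotone and subadditive in each argument,
\[
S(u,v)\lesssim\sum_{a,b}U_aV_b(1+|a-b|)\,2^{-|a-b|\min\{1/r,1/r'\}}\lesssim\|U\|_r\|V\|_{r'}.\qedhere
\]
\end{proof}

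\begin{proposition}\label{one}
If $d=1$ and $1<r_1,r_2<\infty$, then for $f,g\in\cS(\R)$
\[
\|\Theta A(g,f)\|_{W^{\infty,1}}\lesssim\|f\|_{M^{r_1,r_2}}\|g\|_{M^{r_1',r_2'}}.
\]
\end{proposition}

\begin{proof}
We have to sum $c_n=\|\phi_n\Theta A(g,f)\|_{\cF L^\infty}$ over $n=(k,l)\in\Z^2$.

If $|k|,|l|\geq2$, then $\phi_n\Theta=(kl)^{-1}\psi_n(\cdot-n)\sin(\pi h)$, with $\psi_n$ in a bounded subset of $C_c^\infty$. Lemma \ref{major}, with $t=\pm1/2$, gives
\[
c_n\lesssim|kl|^{-1}\sup_{m\in\Z^2}f^\sharp(m)g^\sharp(m+n).
\]
Let $r=\max\{r_1,r_2,r_1',r_2'\}<\infty$. The supremum has $\ell^r_n$ norm at most $\|f^\sharp\|_{\ell^r}\|g^\sharp\|_{\ell^r}$, and $|kl|^{-1}\in\ell^{r'}$. So this part of the sum satisfies the required bound.

For the other $n$ we use $\Theta=\int_{-1/2}^{1/2}e^{2\pi ith}dt$. By Lemma \ref{major},
\[
c_n\lesssim\sup_\zeta\int_{-1/2}^{1/2}f^\sharp(\zeta-t\tilde n)g^\sharp(\zeta+n-t\tilde n)\,dt.
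\]
If $|l|\leq1$, slow variation yields
\[
c_n\lesssim\frac1{1+|k|}\sup_{i,m\in\Z}\sum_{|j-i|\leq|k|}f^\sharp(j,m)g^\sharp(j+k,m).
\]
The sum of these terms is $\lesssim\sum_mS(f^\sharp(\cdot,m),g^\sharp(\cdot,m))$, which we estimate by Lemma \ref{disc} with $r=r_1$ and by H\"older's inequality in $m$. In the same way, the sum of the terms with $|k|\leq1$ is $\lesssim S(u,v)$, where $u(j)=\sup_mf^\sharp(m,j)$ and $v(j)=\sup_mg^\sharp(m,j)$. Here we use Lemma \ref{disc} with $r=r_2$.
\end{proof}

\section{Symbols in modulation spaces}

We now prove Theorems \ref{T1} and \ref{T2}. Throughout the section
\[
\gamma=\frac1{q'},\qquad\frac1{r_j}=\frac12+s_j,\qquad s=(s_1,s_2),
\]
so that $\delta_j=(\gamma-\frac12+|s_j|)_+$. If $q>1$ and $p\leq q'$, then $1/p>0$. If moreover $r_1=r_2$, then $\mu=(2d-1)\delta_1$, and \eqref{sharp} coincides with \eqref{mixed}. The sufficiency in both theorems is therefore contained in the following statement.

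\begin{theorem}\label{suff}
Let $q>1$. The estimate \eqref{E} holds if $d=1$ and \eqref{sharp} is satisfied, or if $d\geq2$ and \eqref{mixed} is satisfied.
\end{theorem}

Call a triple $(\gamma,s,\kappa)\in[0,1]\times[-\frac12,\frac12]^2\times[0,\infty)$ \emph{admissible} if
\[
|\la F,A(g,f)\ra|\lesssim M^\gamma R^\kappa\|F\|_{W^{q',q}}\|f\|_{M^{r_1,r_2}}\|g\|_{M^{r_1',r_2'}}
\]
for all $M,R\geq1$, all $f,g\in\cS$, and all $F\in C_c^\infty$ supported in $\Sigma_M\cap B_R$.

The admissible triples form a convex set. To see this, interpolate the form $\la\chi(h/M)\chi(|\cdot|/R)F,A(g,f)\ra$, in which $F$ is unrestricted. The two cut-offs are uniformly bounded multipliers of every $W^{p,q}$, the first by \eqref{loc2} and the second because its $\cF L^1$ norm does not depend on $R$. Moreover, \eqref{sj}, Proposition \ref{L2}, Proposition \ref{restr} and Lemma \ref{holder} give, in this order:
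\begin{itemize}
\item[(A)] $(0,s,0)$ is admissible for every $s$;
\item[(B)] $(\frac12,s,\kappa)$ is admissible if $\kappa\geq0$ and $\kappa>d(|s_1|+|s_2|)-\frac12$;
\item[(C)] $(\frac12+\varepsilon,0,0)$ is admissible if $d\geq2$ and $0\leq\varepsilon<\frac1{4d-4}$;
\item[(D)] if $(\gamma_1,s,\kappa_1)$ is admissible, so is $(\gamma,s,\kappa)$ whenever $\gamma\geq\gamma_1$ and $\kappa>\kappa_1+(2d-2)(\gamma-\gamma_1)$.
\end{itemize}

\begin{lemma}\label{adm}
Let $d\geq2$ and let $\mu=\mu(\gamma,s)$ be as in \eqref{mixed}. If $\kappa\geq0$ and $\kappa>\mu-\gamma$, then $(\gamma,s,\kappa)$ is admissible.
\end{lemma}

\begin{proof}
\emph{First step: $s_1s_2\leq0$ and $\gamma\leq1/2$.} Here $\delta_0=0$, and by (A) we may assume $\gamma>0$. Put $s_j^*=\operatorname{sgn}(s_j)\delta_j/(2\gamma)$. Since $\delta_j\leq\gamma$ and $0\leq|s_j|-\delta_j\leq\frac12-\gamma$, we can write $s=2\gamma s^*+(1-2\gamma)s^{**}$ with $s^*,s^{**}\in[-\frac12,\frac12]^2$. The triple $(\frac12,s^*,\frac\kappa{2\gamma})$ is admissible by (B), and $(\gamma,s,\kappa)$ is a convex combination of it and $(0,s^{**},0)$.

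\emph{Second step: $s_1s_2\leq0$ and $\gamma=1/2+\varepsilon$, $\varepsilon>0$.} Now $\delta_0=\varepsilon$ and, with $\beta=d(|s_1|+|s_2|)$,
\[
\mu-\gamma=\beta-\tfrac12+(2d-2)\varepsilon.
\]
If $\beta\geq1/2$, the claim follows from (B) and (D). Otherwise put $\varepsilon_0=(\frac12-\beta)/(2d-2)$. For $\varepsilon<\varepsilon_0$ choose $\lambda$ with $2\beta<\lambda<1-(4d-4)\varepsilon$. Then
\[
(\gamma,s,0)=\lambda\Big(\frac12,\frac s\lambda,0\Big)+(1-\lambda)\Big(\frac12+\frac\varepsilon{1-\lambda},0,0\Big)
\]
is admissible by (B) and (C). For $\varepsilon\geq\varepsilon_0$, (D) then gives every $\kappa>(2d-2)(\varepsilon-\varepsilon_0)=\mu-\gamma$.

\emph{Third step: $s_1s_2>0$.} Let $c=\pm(\frac12,\frac12)$ be the corner in the quadrant of $s$. On the closed quadrant we have $\delta_0=\min\{\delta_1,\delta_2\}$. With $\lambda=1-2\min\{|s_1|,|s_2|\}$, write $s=\lambda s^*+(1-\lambda)c$, where $s^*$ lies in this closed quadrant and $s_1^*s_2^*=0$. Then $\frac12-|s_j|=\lambda(\frac12-|s_j^*|)$, hence
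\[
\mu(\lambda\gamma^*,s)=\lambda\mu(\gamma^*,s^*),\qquad0\leq\gamma^*\leq1.
\]
For $\gamma\leq\lambda$ the claim thus follows from the previous steps, by convex combination with $(0,c,0)$. For $\gamma\geq\lambda$ the function $\mu-\gamma$ is affine in $\gamma$ with slope $2d-2$. It is nonnegative at $\gamma=\lambda$, where $\delta_1,\delta_2\geq\lambda/2$. So (D) completes the proof.
\end{proof}

\begin{lemma}\label{red}
Let $(\gamma,s,\kappa)$ be admissible, with $\gamma<1$. Then \eqref{E} holds if $\kappa=0$ and $\gamma\leq1/p$, or if $\gamma+\kappa<1/p$.
\end{lemma}

\begin{proof}
We prove \eqref{E'}, with the three norms on its right-hand side equal to $1$. In the first case $\|\Theta_MF\|_{W^{q',q}}\lesssim1$. By \eqref{dec}, the left-hand side is $\lesssim\sum_MM^{\gamma-1}<\infty$.

In the second case we may assume $p>1$, after increasing $p$ slightly. Decompose $F=\sum_RF_R$ by a smooth dyadic partition of unity, with $\la z\ra\asymp R$ on $\operatorname{supp}F_R$. By \eqref{loc2}, $\|\Theta_MF_R\|_{W^{q',q}}\lesssim(M/R)^{1/p-\gamma}$. Summing over dyadic $M,R\geq1$, we get
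\[
|\la\Theta F,A(g,f)\ra|\lesssim\sum_{M,R}M^{1/p-1}R^{\gamma+\kappa-1/p}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $d\geq2$. We have $\gamma<1$, since $\gamma=1$ would give $\mu\geq(2d-1)/2>1$. If $\mu<\gamma$ take $\kappa=0$. Otherwise choose $\kappa$ with $\mu<\gamma+\kappa<1/p$. In both cases Lemmas \ref{adm} and \ref{red} apply.

Let $d=1$. By (A) and (D), every triple with $\kappa>0$ is admissible, so Lemma \ref{red} covers $p<q'$. If $p=q'$, then \eqref{sharp} means that $1<r_1,r_2<\infty$. In this case \eqref{E'} holds for $(p,q)=(1,\infty)$ by Proposition \ref{one}, and for $(p,q)=(\infty,1)$ by (A) and Lemma \ref{red}. Interpolation gives all the pairs with $p=q'$.
\end{proof}

We turn to the necessary conditions. The test functions are sums of Gaussian wave packets placed along the cone, at many scales.

\begin{theorem}\label{nec}
Let $d\geq1$, $q>1$, and assume \eqref{E}. Then $p\leq q'$, and
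\begin{itemize}
\item[(i)] $d\delta_1<1/p$ and $d\delta_2<1/p$;
\item[(ii)] $(d-1)\delta_1+d\delta_2<1/p$, if $s_1s_2\geq0$;
\item[(iii)] $d\delta_1+(d-1)\delta_2<1/p$, if $s_1s_2\geq0$ and $p=q'$.
\end{itemize}
\end{theorem}

This contains the remaining assertions of Theorems \ref{T1} and \ref{T2}. Indeed, (i) gives \eqref{sharp} for $d=1$, as well as case (b). If $s_1s_2\geq0$, then $\mu$ is the larger of the left-hand sides in (ii) and (iii), which gives case (c). In case (a), which includes $r_1=r_2$, we have $\delta_1\leq\delta_2$, and $\mu$ is the left-hand side in (ii).

\begin{proof}
The condition $p\leq q'$ is part of \eqref{conj}, proved in \cite[Theorem 1.1]{cgn}. In particular $1/p>0$. By the symmetry noted in Section 2, we may use \eqref{E'} with $g$ measured in $M^{r_1,r_2}$ and $f$ in $M^{r_1',r_2'}$.

\emph{First step: a discrete inequality.} Let $\Lambda\subset\Z^{2d}$ be a finite set of points $n=(k,l)$ which are far from the origin and at distance at most $1$ from the cone $\{h=0\}$. Take $0\leq\psi\in C_c^\infty$, supported in $B_3$ and equal to $1$ on $B_2$, and put
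\[
F_n(z)=\la n\ra^{1/p'}e^{\pi i\sigma(n,z)}\psi(z-n)\chi(4h(z)).
\]
By \eqref{loc1}, $\|F_n\|_{\cF L^p}\lesssim1$. The ball $n+B_2$ contains a unit ball centered on the cone, and on it $\nabla h=\nabla h(n)+O(1)$, with $|\nabla h(n)|=|n|$. So $|\Sigma_{1/4}\cap(n+B_2)|\gtrsim\la n\ra^{-1}$. As $\Theta\geq2/\pi$ on the support of $F_n$, \eqref{gauss} gives
\begin{equation}\label{diag}
\la\Theta F_n,A(\rho(n)\varphi,\varphi)\ra\gtrsim\la n\ra^{-1/p}.
\end{equation}
For $b_n,c_n\geq0$ and signs $\epsilon_n=\pm1$, consider
\[
F=\sum_{n\in\Lambda}\epsilon_nb_nF_n,\qquad g=\sum_{n\in\Lambda}\epsilon_nc_n\rho(n)\varphi,\qquad f=\varphi.
\]
We have $\|F\|_{W^{p,q}}\lesssim\|b\|_q$ by bounded overlap, and $\|g\|_{M^{r_1,r_2}}\lesssim\|c\|_{\ell^{r_2}_l\ell^{r_1}_k}$ by \eqref{gauss}. The average of $\la\Theta F,A(g,f)\ra$ over all signs contains only the diagonal terms \eqref{diag}. Taking the supremum over $b$, we deduce from \eqref{E'} that
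\begin{equation}\label{seq}
\|\la n\ra^{-1/p}c_n\|_{\ell^{q'}(\Lambda)}\lesssim\|c\|_{\ell^{r_2}_l\ell^{r_1}_k}.
\end{equation}

\emph{Second step: proof of} (i) \emph{and} (ii). Let $\Lambda=\bigcup_K\Lambda_K$, where $K$ runs over $J$ consecutive large powers of $2$ and $\Lambda_K$ is given by one of the following rows:
\[
\begin{array}{ll}
\{(k,0):K\leq|k|<2K\},&(\alpha_1,\alpha_2)=(d,0),\\[2pt]
\{(0,l):K\leq|l|<2K\},&(\alpha_1,\alpha_2)=(0,d),\\[2pt]
\{(k,l):K\leq|l|<2K,\ |k|\leq K,\ |kl|\leq|l|\},\quad&(\alpha_1,\alpha_2)=(d-1,d).
\end{array}
\]
In each row $l$ takes $\asymp K^{\alpha_2}$ values, and for each of them $k$ takes $\asymp K^{\alpha_1}$ values. For the third row, one sees this by solving $|kl|\leq|l|$ for a coordinate $k_i$ such that $|l_i|$ is maximal. Put $c_n=K^{-\alpha_1/r_1-\alpha_2/r_2}$ on $\Lambda_K$. Then \eqref{seq} becomes
\[
\Big(\sum_KK^{q'e}\Big)^{\gamma}\lesssim J^{1/r},\qquad e=\alpha_1\Big(\gamma-\frac1{r_1}\Big)+\alpha_2\Big(\gamma-\frac1{r_2}\Big)-\frac1p,
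\]
with $r=r_1$ in the first row and $r=r_2$ in the others. If $e\geq0$, the left-hand side is at least $J^\gamma$. Letting $J\to\infty$, we conclude that
\begin{equation}\label{concl}
\gamma>1/r\quad\Longrightarrow\quad e<0.
\end{equation}
Recall that $\delta_j=(\gamma-1/r_j)_+$ if $r_j\geq2$, and that we may replace $(r_1,r_2)$ by $(r_1',r_2')$. So the first two rows give (i). If $\delta_1\delta_2=0$ or $d=1$, then (ii) and (iii) follow from (i). From now on we may therefore assume $d\geq2$, $r_1,r_2\geq2$ and $\delta_1,\delta_2>0$. The third row then gives (ii).

\emph{Third step: proof of} (iii). Write $x=(x_1,x')\in\R\times\R^{d-1}$, and likewise for $\omega,k,l$. With $K$ as before, let
\[
\Lambda_K=\{(k,l):K\leq k_1<2K,\ |k'|\leq K,\ K\leq|l'|<2K,\ l_1=\lfloor-k'l'/k_1\rfloor\}.
\]
These points are at distance at most $1$ from the cone, they are determined by $(k,l')$, and $|l_1|\leq2K+1$. Let $N$ be the largest value of $K$, and set
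\[
Df(y)=N^{-1/2}f(y_1/N,y'),\qquad L(x,\omega)=(Nx_1,x',\omega_1/N,\omega').
\]
We have $A(Dg,Df)=A(g,f)\circ L^{-1}$, $h\circ L=h$ and $\det L=1$. Hence the left-hand side of \eqref{E'} does not change if the functions $F,g,\varphi$ of the first step are replaced by $F\circ L^{-1}$, $Dg$, $D\varphi$. Let us estimate the new norms.

The function $F_n\circ L^{-1}$ is supported in the set
\[
|x_1-Nk_1|\leq3N,\quad|x'-k'|\leq3,\quad|\omega_1|\leq C,\quad|\omega'-l'|\leq3.
\]
This set meets the supports of $O(N)$ functions $\phi_m$, and for all of them $\la m\ra\gtrsim N\la n\ra$. Each $m$ occurs for a bounded number of $n$. By \eqref{loc1} and the invariance of the $\cF L^1$ norm under affine maps and modulations,
\[
\|\phi_m\,(F_n\circ L^{-1})\|_{\cF L^p}\leq\la n\ra^{1/p'}\|\psi\|_{\cF L^1}\|\phi_m\chi(4h)\|_{\cF L^p}\lesssim N^{-1/p'}.
\]
Thus $\|F\circ L^{-1}\|_{W^{p,q}}\lesssim N^{1/q-1/p'}\|b\|_q=\|b\|_q$, because $p=q'$.

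Next, $D\rho(n)\varphi=\rho(Ln)D\varphi$ and $|l_1|/N\leq3$. A Gaussian integral gives, for some $c_0>0$ and all $n\in\Lambda\cup\{0\}$,
\[
|V(D\rho(n)\varphi)(x,\omega)|\lesssim N^{-1/2}e^{-c_0(|x_1/N-k_1|^2+|x'-k'|^2+\omega_1^2+|\omega'-l'|^2)}.
\]
It follows that
\[
\|Dg\|_{M^{r_1,r_2}}\lesssim N^{1/r_1-1/2}\|c\|_{\ell^{r_2}_{l'}\ell^{r_1}_k},\qquad\|D\varphi\|_{M^{r_1',r_2'}}\lesssim N^{1/2-1/r_1}.
\]
The powers of $N$ cancel, and averaging over the signs gives \eqref{seq} with the outer index $l$ replaced by $l'$. In $\Lambda_K$ there are $\asymp K^{d-1}$ values of $l'$, and $\asymp K^d$ values of $k$ for each of them. So \eqref{concl} holds with $(\alpha_1,\alpha_2)=(d,d-1)$ and $r=r_2$, which is (iii).
\end{proof}

\end{document}
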